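\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Be}{B_{ext,N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Specular reflection from a magnetic layer]{Specular reflection from a magnetic boundary layer: three dimensions, strong convergence and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Z.~Zhang conjectured that a strong magnetic field concentrated near the boundary acts on a plasma as a specular wall, and obtained weak convergence for the 1.5D relativistic Vlasov-Maxwell system (RVM). We prove the conjecture for finite energy weak solutions of the 3D RVM in any bounded $C^3$ domain. The result covers every tangential field profile whose flux through the layer is unbounded at almost every boundary point. For a finite profile in front of an absorbing wall we determine the limiting boundary law. In the 1.5D model we show that the convergence is always strong. In both settings, when the specular problem has a Lipschitz solution, we obtain convergence of the whole sequence and the optimal rate.
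\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Kinetic models of a bounded plasma often assume that particles bounce elastically off the boundary. In a confinement device they are turned back by a magnetic field instead. Zhang \cite{Z} conjectured that the first description is a limit of the second. She treated the 1.5D relativistic Vlasov-Maxwell system (RVM) on an interval, with an external field of size $N$ in a layer of width $1/N$. Her theorem says that a subsequence of the densities converges weakly-$*$ to a weak solution of the specular problem. She asked whether the convergence can be strengthened, and what happens in higher dimensions. This paper addresses both questions.

To our knowledge, \cite{Z} is the only earlier result on this limit. For a fixed external field, confinement has been proved for the 1.5D RVM \cite{NNS}, for the axisymmetric 2D RVM \cite{JSW}, for the Vlasov-Poisson system (see \cite{CCM}), and for a single particle \cite{Ma, NRV}. Weak solutions of the specular problem were constructed by Guo \cite{G1}, following DiPerna and Lions \cite{DL1}. Specular solutions can be singular \cite{G3}. Regular ones are known under a sign condition on the force at the wall \cite{G2, CK}.

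Let $\Omega\subset\R^3$ be a bounded domain with $C^3$ boundary $\Gamma$ and \emph{inward} unit normal $\nu$. Let $d(x)$ be the distance to $\Gamma$ and, for $x$ near $\Gamma$, let $\pi(x)$ be the closest point of $\Gamma$. We study
\begin{gather}
\partial_t f+\hat v\cdot\nabla_x f+\big(E+\hat v\times(B+\Be)\big)\cdot\nabla_v f=0, \label{V}\\
\partial_tE=\curl B-j,\qquad \partial_tB=-\curl E,\qquad \dv E=\rho,\qquad \dv B=0, \label{M}
\end{gather}
with $E\times\nu=0$ on $\Gamma$. Here $\la v\ra=\sqrt{1+|v|^2}$, $\hat v=v/\la v\ra$, $\rho=\int f\,dv$ and $j=\int\hat vf\,dv$. The external field is supported in $\{d\le 1/N\}$, where
\begin{equation}\label{layer}
\Be(x)=N\,b\big(Nd(x),\pi(x)\big)+r_N(x).
\end{equation}
The profile $b(y,\sigma)$ is tangent to $\Gamma$, as $\dv\Be=0$ requires at leading order, and $r_N$ is of lower order (see Section \ref{Setup}). No symmetry, convexity or monotonicity is assumed. The profile may vanish, and its direction may turn with the depth $y$.

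For $\sigma\in\Gamma$ write $Pv=v-(v\cdot\nu)\nu$ and $Rv=v-2(v\cdot\nu)\nu$. The limit is governed by the potential $a$ and the maximal flux $h$ of the layer,
\[
a(y,\sigma):=\int_1^y b(z,\sigma)\times\nu(\sigma)\,dz,\qquad h(\sigma):=\sup_{y>0}|a(y,\sigma)|\in[0,\infty],
\]
through the \emph{reflecting set}
\[
\cR:=\Big\{(\sigma,v)\in\Gamma\times\R^3:\ \sup_{y>0}|Pv-a(y,\sigma)|>|v|\Big\}.
\]
This set is open, is invariant under $R$, and contains $\{|v|<h(\sigma)/2\}$. With $\gamma f$ denoting the trace of $f$, the specular condition reads
\begin{equation}\label{spec}
\gamma f(t,\sigma,v)=\gamma f(t,\sigma,Rv).
\end{equation}

Fix $T>0$ and data of finite energy with $f_0$ bounded. We write $F=(E,B)$. Convergence in $C_w$ means weak convergence in $L^2$, uniformly for $t\in[0,T]$. Our main result is the following.

\begin{theorem}\label{main}
For each large $N$ the system \eqref{V} -- \eqref{M} has a weak solution. Let $(f^N,F^N)$ be any sequence of weak solutions.

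1) A subsequence converges in $C_w$ to a weak solution $(f,F)$ of the RVM without external field, with the same data.

2) Every such limit satisfies \eqref{spec} a.e. on $(0,T)\times\cR$. In particular, if $h=\infty$ a.e. on $\Gamma$, then it satisfies the full specular boundary condition.

3) If $h=\infty$ a.e. and $F\in L^1(0,T;W^{1,1}(\Omega))$, then along the subsequence $f^N\to f$ strongly in $C([0,T];L^p)$ for all $1\le p<\infty$.
\end{theorem}

No boundary condition on $f^N$ is used in Theorem \ref{main}. If the field is finite, fast particles cross the layer and the material wall matters. For an absorbing wall the set $\cR$ is exactly the set on which reflection occurs.

\begin{theorem}\label{finite}
If the layer is finite, then absorbing weak solutions $(f^N,F^N)$ exist. Every limit of such solutions satisfies
\[
\gamma f(t,\sigma,v)=\mathbf 1_{\cR}(\sigma,v)\,\gamma f(t,\sigma,Rv)\qquad\text{a.e. on }\{v\cdot\nu>0\}.
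\]
\end{theorem}

By a \emph{Lipschitz solution} of the specular problem we mean a solution without external field, with the given data, such that $f$ and $F$ are Lipschitz up to the boundary, $f$ has compact support in $v$, and \eqref{spec} holds.

\begin{theorem}\label{rate}
Suppose that the specular problem has a Lipschitz solution $(f,F)$ on $[0,T]$. Let $(f^N,F^N)$ be any weak solutions of \eqref{V} -- \eqref{M}.

1) If $h=\infty$ a.e., the whole sequence converges to $(f,F)$ as in 1) and 3) of Theorem \ref{main}.

2) There is $h_*<\infty$, depending only on $(f,F)$ and $T$, such that if $h>h_*$ at every point of $\Gamma$, then
\[
\sup_{t\le T}\big(\|f^N(t)-f(t)\|_{L^2}+\|F^N(t)-F(t)\|_{L^2}\big)\le CN^{-1/2}.
\]

3) Unless $(v\times b(y,\sigma))\cdot\nabla_vf(t,\sigma,v)=0$ for a.e. $(t,y,\sigma,v)$, we have
\[
\liminf_{N\to\infty}N^{1/2}\sup_{t\le T}\|f^N(t)-f(t)\|_{L^2}>0 .
\]
\end{theorem}

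Finally we return to the model of \cite{Z}, which is recalled in Section \ref{Setup}. There $\lambda=E_1(t,0)$ and $M=\|f_0\|_{L^1}$.

\begin{theorem}\label{oneD}
Let $(f^N,F^N)$ be the solutions of the 1.5D problem in \cite[Theorem 1.1]{Z}.

1) Every subsequence has a further subsequence along which $f^N\to f$ strongly in $C([0,T];L^p)$ for all $1\le p<\infty$, and $F^N\to F$ uniformly. The limit is a weak solution of the specular problem.

2) If the specular problem has a Lipschitz solution $(f,F)$, then
\[
\sup_{t\le T}\|f^N(t)-f(t)\|_{L^p}\le CN^{-1/p}\quad(1\le p<\infty),\qquad \|F^N-F\|_{L^\infty}\le CN^{-1}.
\]
Moreover, $\liminf N^{1/p}\|f^N(t)-f(t)\|_{L^p}>0$ whenever $f(t)$ does not vanish identically on the walls.

3) A limit in 1) is a Lipschitz solution if both walls attract, in the sense that
\begin{equation}\label{attract}
-\lambda>\max_{t\le T}|B(t,0)|,\qquad \lambda+M>\max_{t\le T}|B(t,1)|.
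\end{equation}
This holds for every $T$ if, for example, $-M<\lambda<0$, $f_0$ is even in $v_2$, and the data for $E_2$ and $B$ vanish.
\end{theorem}

Two points remain open. We do not prove uniqueness of general weak solutions of the specular problem, so we need subsequences when no Lipschitz solution is available. Also, our strong convergence in three dimensions requires some regularity of the limiting field.

The proof in \cite{Z} follows each trajectory through the layer. This is not possible for 3D weak solutions, whose fields are only square integrable. We modify the test functions instead, in the spirit of the perturbed test function method \cite{Ev}. On $\Gamma$, a specular test function depends on $v$ only through $Pv$ and $|v|$. Inside the layer we replace $Pv$ by the canonical momentum $Pv+a$, and all terms of size $N$ cancel. The canonical momentum is also the basis of the confinement estimates in \cite{NNS, Z}.

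The paper is organized as follows. Section \ref{Setup} contains the hypotheses and definitions. Section \ref{Tools} deals with traces and compactness, and Section \ref{Near} constructs the test functions. Theorems \ref{main}, \ref{finite}, \ref{rate} and \ref{oneD} are proved in Sections \ref{Proof}, \ref{Finite}, \ref{Rate} and \ref{OneD}, respectively. The appendix gives the existence proof for fixed $N$ and the uniform bounds for the 1.5D model.

\section{Setup}\label{Setup}

We assume that $b$ and its first two derivatives in $\sigma$ are continuous on $(0,\infty)\times\Gamma$, that $b\cdot\nu=0$, and that $b=0$ for $y\ge1$. The remainder $r_N$ is measurable, vanishes for $d\ge 1/N$, and satisfies
\[
\sup_N\ \sup_{Nd(x)\ge y_0}|r_N(x)|<\infty\qquad\text{for each }y_0>0.
\]
The layer is called \emph{finite} if, in addition, $b$ and these derivatives extend continuously to $y=0$, and $r_N$ is uniformly bounded. We take $N$ so large that $(d,\pi)$ are coordinates on
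\[
\Omega_N:=\{x\in\Omega: d(x)<2/N\}.
\]
Note that $|\Omega_N|$ is comparable to $1/N$. Constants $C$ and $c$ never depend on $N$.

Since $\nu\times\partial_ya=b$, the divergence free field $\curl[a(Nd,\pi)]$ has the form \eqref{layer}. Every domain carries profiles with $h\equiv\infty$. For instance, take $a=y^{-1}P(\cos\frac1y,\sin\frac1y,0)$ for small $y$; each tangent plane contains a horizontal unit vector.

The data satisfy
\[
0\le f_0\in L^\infty,\quad \la v\ra f_0\in L^1,\quad F_0=(E_0,B_0)\in L^2,\quad \dv E_0=\rho_0,\quad \dv B_0=0 .
\]
We write $\iint$ for the integral over $\Omega\times\R^3$, and $\Sigma_t=(0,t)\times\Gamma\times\R^3$. Set
\[
\cT_F=\partial_t+\hat v\cdot\nabla_x+(E+\hat v\times B)\cdot\nabla_v,\qquad \cT_N=\cT_{F^N}+(\hat v\times\Be)\cdot\nabla_v .
\]
A \emph{test function} is a Lipschitz function with compact support in $[0,T]\times\overline\Omega\times\R^3$. It is \emph{interior} if it vanishes near $\Gamma$, and \emph{specular} if its boundary values satisfy \eqref{spec}. We say that $g$ \emph{solves} $\cT_Fg=0$ if $g$ is bounded, is weakly continuous from $[0,T]$ to $L^2$, and
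\begin{equation}\label{weakV}
\Big[\iint g\alpha\Big]_0^t=\int_0^t\!\!\iint g\,\cT_F\alpha
\end{equation}
for all $t\le T$ and all interior test functions $\alpha$. The same terminology applies to $\cT_N$.

\begin{definition}\label{def}
A weak solution of \eqref{V} -- \eqref{M} is a pair $(f^N,F^N)$, weakly continuous from $[0,T]$ to $L^2$ and equal to $(f_0,F_0)$ at $t=0$, with the following properties.

(i) $f^N$ solves $\cT_Nf^N=0$.

(ii) For all $t$ and all Lipschitz vector fields $\varphi,\psi$ on $[0,T]\times\overline\Omega$ with $\varphi\times\nu=0$ on $\Gamma$,
\begin{equation}\label{weakM}
\begin{split}
\Big[\int_\Omega E^N\cdot\varphi+B^N\cdot\psi\Big]_0^t
=\int_0^t\!\!\int_\Omega \big\{&E^N\cdot(\partial_t\varphi-\curl\psi)\\
&+B^N\cdot(\partial_t\psi+\curl\varphi)-j^N\cdot\varphi\big\}.
\end{split}
\end{equation}

(iii) For all $t$ we have $0\le f^N\le\|f_0\|_\infty$, $\|f^N(t)\|_2\le\|f_0\|_2$, and
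\begin{equation}\label{energy}
\iint\la v\ra f^N(t)+\tfrac12\|F^N(t)\|_2^2\le\iint\la v\ra f_0+\tfrac12\|F_0\|_2^2 .
\end{equation}

For a finite layer, the solution is called absorbing if $\gamma f^N=0$ a.e. on $\{v\cdot\nu>0\}$. Weak solutions without external field are defined by setting $\Be=0$.
\end{definition}

The trace is constructed in Lemma \ref{trace}. The divergence constraints follow from the definition, as we check after Lemma \ref{cutoff}.

In the \emph{1.5D model} of \cite{Z} one has $\Omega=(0,1)$, $v\in\R^2$ and $F=(E_1,E_2,B)$. The force is $E+(\hat v_2,-\hat v_1)(B+\Be)$, and
\[
\partial_tE_1=-j_1,\quad \partial_xE_1=\rho,\quad \partial_tE_2=-\partial_xB-j_2,\quad \partial_tB=-\partial_xE_2 .
\]
The datum $f_0\ge0$ is $C^1$ with compact support in $(0,1)\times\R^2$. One prescribes $E_1(t,0)=\lambda$, together with $C^1$ values for $E_2(0,x)$, $B(0,x)$, $E_2(t,0)$ and $B(t,1)$. The external field is $\Be=\partial_x[\Psi(Nd(x))]$, where $\Psi\in C^2(0,\infty)$ vanishes on $[1,\infty)$ and $\Psi(y)\to\infty$ as $y\to0$. We do not use the further monotonicity assumptions of \cite{Z}. As in \cite{Z}, $(f^N,F^N)$ is the $C^1$ solution, with $f^N$ compactly supported away from the walls (see \cite{NNS}).

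This model fits the notation above, with $\Gamma=\{0,1\}$, $\nu=\pm e_1$, magnetic fields along $e_3$, $a=\Psi(y)e_2$ and $h=\infty$. Lemmas \ref{trace} -- \ref{strong} and Section \ref{Near} apply to it with the same proofs, all $\sigma$-derivatives being absent.

\section{Traces and Compactness}\label{Tools}

The arguments of this section come from \cite{DL1, DL2, Mi, Re}. We give them in the form that we need.

\begin{lemma}\label{trace}
Let $g$ solve $\cT_Fg=0$ with $F\in L^1((0,T)\times\Omega)$. There is a unique $\gamma g\in L^\infty(\Sigma_T)$ such that, for all $t$ and all test functions $\alpha$,
\begin{equation}\label{green}
\Big[\iint g\alpha\Big]_0^t=\int_0^t\!\!\iint g\,\cT_F\alpha+\int_{\Sigma_t}\gamma g\;\alpha\;\hat v\cdot\nu .
\end{equation}
If $g\ge0$, then $\gamma g\ge0$.
\end{lemma}

\begin{proof}
Here and below let $\theta(y)=\min\{1,(y-1)_+\}$. Use $\theta(d/s)\alpha$ in \eqref{weakV}. The derivative of the cutoff contributes the integral of $s^{-1}g\alpha\,\hat v\cdot\nu$ over $\{s<d<2s\}$. Let $\gamma g$ be a weak-$*$ limit point of $s^{-1}\int_s^{2s}g(t,\sigma+z\nu,v)\,dz$ as $s\to0$. The Jacobian of the normal coordinates is $1+O(s)$, so we obtain \eqref{green}. Uniqueness holds because $\hat v\cdot\nu\ne0$ a.e.
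\end{proof}

\begin{lemma}\label{cutoff}
Let $g\in L^\infty$, $\la v\ra g\in L^\infty(0,T;L^1)$ and $F\in L^\infty(0,T;L^2)$. Put $\chi_L=1-\theta(|v|/L)$. Then $\int_0^T\!\iint|g\,\cT_F\chi_L|\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Magnetic fields do not act on functions of $|v|$. So the integral is at most $L^{-1}\|E\|_{L^2_{t,x}}\|m_L\|_{L^2_{t,x}}$, where $m_L=\int_{L<|v|<2L}|g|\,dv\le CL^3$. Finally,
\[
L^{-2}\|m_L\|^2_{L^2_{t,x}}\le CL\|m_L\|_{L^1_{t,x}}\le C\int_0^T\!\!\iint_{|v|>L}\la v\ra|g|\to0.\qedhere
\]
\end{proof}

Testing with $\zeta(x)\chi_L$ now gives $\partial_t\rho+\dv j=0$ for every weak solution. By \eqref{weakM}, the divergence constraints in \eqref{M} therefore persist.

\begin{lemma}\label{renorm}
Let $g$ and $F$ be as in Lemma \ref{cutoff}, with $F\in L^1(0,T;W^{1,1}(\Omega))$. If $g$ solves $\cT_Fg=0$ and satisfies \eqref{spec}, then $\|g(t)\|_2$ is constant and $g\in C([0,T];L^2)$.
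\end{lemma}

\begin{proof}
We use the commutator lemma \cite[Lemma II.1]{DL2}: if $g\in L^\infty$, $U\in L^1(0,T;W^{1,1}_{loc})$ and $\eta_\epsilon$ is a mollifier, then
\[
(U\cdot\nabla g)*\eta_\epsilon-U\cdot\nabla(g*\eta_\epsilon)\to0\quad\text{in }L^1(0,T;L^1_{loc}).
\]
Extend $F$ to $\R^3$ in $L^1(0,T;W^{1,1})$, and extend $g$ by zero. Work near a given point of $\overline\Omega$. By the interior cone property, we can choose a mollifier in $(x,v)$ such that, for $x\in\overline\Omega$ near this point, $g_\epsilon=g*\eta_\epsilon$ only involves values of $g$ inside $\Omega$. Then $g_\epsilon$ is smooth in $(x,v)$ up to $\Gamma$, and $\cT_Fg_\epsilon\to0$ locally in $L^1$, up to $\Gamma$.

Formula \eqref{green}, with classical traces and the corresponding source terms, holds for $g_\epsilon$, for $g_\epsilon^2$ and for $(g_\epsilon-g_{\epsilon'})^2$. In the last case take $\alpha=\alpha_0\,\hat v\cdot\nu(\pi(x))$, with $\alpha_0\ge0$ supported in our neighborhood. All volume terms tend to zero, so
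\[
\int_{\Sigma_T}(g_\epsilon-g_{\epsilon'})^2\alpha_0\,(\hat v\cdot\nu)^2\to0\qquad\text{as }\epsilon,\epsilon'\to0.
\]
Thus the traces of $g_\epsilon$ converge boundedly and locally in measure. The formula for $g_\epsilon$ identifies their limit as $\gamma g$. The formula for $g_\epsilon^2$ and a partition of unity then show that $g^2$ satisfies \eqref{green} for every $t$, with trace $(\gamma g)^2$.

Take $\alpha=\chi_L$. The boundary term vanishes by \eqref{spec}, and Lemma \ref{cutoff} gives $\|g(t)\|_2=\|g(0)\|_2$. A weakly continuous curve of constant norm in $L^2$ is strongly continuous.
\end{proof}

\begin{lemma}\label{strong}
Let $f^N\to f$ in $C_w$, with $f^N$ bounded in $L^\infty$, $\la v\ra f^N$ bounded in $L^\infty(0,T;L^1)$, and $\|f^N(t)\|_2\le\|f(0)\|_2$. If $f$ satisfies the hypotheses of Lemma \ref{renorm}, then $f^N\to f$ in $C([0,T];L^p)$ for $1\le p<\infty$.
\end{lemma}

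\begin{proof}
Since $\|f^N(t)\|_2\le\|f(t)\|_2$, we have
\[
\|f^N(t)-f(t)\|_2^2\le2\iint (f-f^N)(t)\,f(t).
\]
This tends to zero uniformly, because $\{f(t):t\le T\}$ is compact in $L^2$. The moment bound gives $\|f^N-f\|_1\le CL^{3/2}\|f^N-f\|_2+C/L$ for all $L\geq 1$, which settles $p=1$. The other exponents follow from the $L^\infty$ bound.
\end{proof}

\begin{lemma}\label{compact}
Let $f_n\ge0$ solve $\cT_{F_n}f_n=0$. Suppose that $f_n$ is bounded in $L^\infty$, $\la v\ra f_n$ is bounded in $L^\infty(0,T;L^1)$, and $F_n$ is bounded in $L^\infty(0,T;L^2(\Omega'))$ for each $\Omega'\Subset\Omega$. Then, along a subsequence, $f_n\to f$ in $C_w$, $j_n\rightharpoonup j$ in $L^{4/3}((0,T)\times\Omega)$, and
\begin{equation}\label{avg}
\int f_n\phi\,dv\to\int f\phi\,dv\quad\text{strongly in }L^2((0,T)\times\Omega)
\end{equation}
for every bounded measurable $\phi(t,x,v)$ with bounded support.
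\end{lemma}

\begin{proof}
By \eqref{weakV}, $t\mapsto\iint f_n\alpha$ is uniformly Lipschitz for each interior $\alpha(x,v)$. This gives convergence in $C_w$. The claim on $j_n$ follows from $\rho_n\le C(\int\la v\ra f_n\,dv)^{3/4}$ and $\iint_{|v|>L}f_n\le C/L$.

The averaging lemma of \cite{DL1}, in the relativistic form of \cite{Re}, states the following. Suppose that $\partial_tg+\hat v\cdot\nabla_xg=g_0+\dv_vg_1$ with $g,g_0,g_1\in L^2(\R^4\times\{|v|<L\})$, and let $\psi\in C_c^\infty(\{|v|<L\})$. Then
\[
\Big\|\int g\psi\,dv\Big\|_{H^{1/4}(\R^4)}\le C(\|g\|_2+\|g_0\|_2+\|g_1\|_2).
\]
Apply it to $\zeta f_n$ with $\zeta\in C_c^\infty((0,T)\times\Omega)$. We get \eqref{avg} for $\phi=\psi(v)$, first locally, and then globally since these averages are uniformly bounded. A general $\phi$ is an $L^2$ limit of sums of products $\zeta(t,x)\psi(v)$ with supports in a fixed bounded set, and $f_n$ is uniformly bounded.
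\end{proof}

\section{Behavior of Test Functions near the Boundary}\label{Near}

In the stretched variable $y=Nd(x)$, and without the internal fields, the motion is generated to leading order by
\[
\cL=(\hat v\cdot\nu)\,\partial_y+(\hat v\times b(y,\sigma))\cdot\nabla_v .
\]
For a function $G(t,y,\sigma,v)$, write $G^{[N]}(t,x,v)=G(t,Nd(x),\pi(x),v)$. Since $\nabla d=\nu\circ\pi$, the chain rule gives, in $\Omega_N\cap\{Nd\ge y_0\}$,
\begin{equation}\label{chain}
\big|\cT_NG^{[N]}-N(\cL G)^{[N]}\big|\le C_{y_0}\Big(|\partial_tG|^{[N]}+|\nabla_\sigma G|^{[N]}+(1+|F^N|)\,|\nabla_vG|^{[N]}\Big).
\end{equation}
For a finite layer one may take $y_0=0$.

Clearly $\cL|v|^2=0$. Because $b$ is tangent, $P(\hat v\times b)=(\hat v\cdot\nu)\,\nu\times b$, and hence
\[
\cL(Pv+a)=(\hat v\cdot\nu)(b\times\nu+\nu\times b)=0 .
\]
Therefore $\cL$ annihilates every function of $t$, $\sigma$, $Pv+a$ and $|v|^2$. Define
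\[
Q:=|v|^2-|Pv+a|^2,\qquad W:=Pv+a+\sqrt{Q_+}\;\nu .
\]
If the model trajectory through $(y,v)$ leaves the layer into the plasma, then $W$ is its momentum on leaving. We have
\begin{equation}\label{W}
\begin{aligned}
&W=Pv+|v\cdot\nu|\,\nu &&\text{if }y\ge1,\\
&|W|^2-|PW-a|^2=(v\cdot\nu)^2\ \text{ and }\ |W|=|v| &&\text{if }Q\ge0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{local}
Let $(\sigma_0,v_0)\in\cR$ with $v_0\cdot\nu>0$. This point has a neighborhood $O\subset\{v\cdot\nu>0\}$ with the following property. For each $\phi\in C_c^1((0,T)\times O)$ there is a $C^1$ function $G$ with $\cL G=0$, which vanishes for small $y$, for large $|v|$ and for $t$ near $0$ and $T$, and satisfies
\[
G=\phi(t,\sigma,v)+\phi(t,\sigma,Rv)\qquad\text{for }y\ge1 .
\]
\end{lemma}

\begin{proof}
Choose $y_0\in(0,1)$ and $O$ so that $|Pv-a(y_0,\sigma)|>|v|$ on $O$. The function $\phi(t,\sigma,W)$ vanishes unless $Q\ge c>0$, so it is $C^1$. On its support, $(\sigma,W)$ lies in a compact subset of $O$, while $|PW-a(y,\sigma)|\le|W|$ by \eqref{W}. It therefore vanishes for $y$ near $y_0$. Take $G=\mathbf 1_{y>y_0}\,\phi(t,\sigma,W)$.
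\end{proof}

Lemma \ref{local} is all that Theorem \ref{main} requires. For the rates we must also handle grazing momenta, where $W$ is not Lipschitz.

\begin{lemma}\label{lift}
Assume that $h>2L$ everywhere on $\Gamma$. Let $\alpha$ be a specular test function that vanishes for $|v|\ge L$. Then there are interior test functions $\alpha_N$, vanishing for $|v|\ge L$, such that $|\alpha_N|\le\|\alpha\|_\infty$, $\alpha_N=\alpha$ for $x\notin\Omega_N$, and for a.e. $t$,
\begin{equation}\label{liftest}
\int_{\Omega_N}\int|\cT_N\alpha_N|\,dv\,dx\le C\int_{\Omega_N}(1+|F^N|)\,dx .
\end{equation}
If $\alpha(0)$ vanishes near $\Gamma$, then $\alpha_N(0)=\alpha(0)$ for large $N$.
\end{lemma}

\begin{proof}
\emph{Construction.} By compactness there are a finite $C^1$ partition of unity $\{\zeta_i\}$ on $\Gamma$ and depths $y_i\in(0,1)$ such that $|a(y_i,\cdot)|>2L$ on $\supp\zeta_i$. Let $y_0=\min y_i$, and put
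\begin{gather*}
W_N=Pv+a+\sqrt{\max\{Q,N^{-2}\}}\;\nu,\qquad G=\sum_i\zeta_i(\sigma)\,\mathbf 1_{y>y_i}\,\alpha(t,\sigma,W_N),\\
\alpha_N=\theta(Nd)\,\alpha+(1-\theta(Nd))\,G^{[N]} .
\end{gather*}
We have $|W_N|\ge\max\{|v|,|Pv+a|\}$. So $\alpha(t,\sigma,W_N)\ne0$ forces $|v|<L$ and $|a|<2L$. The $i$-th term of $G$ thus vanishes near $y=y_i$. Hence $G$ is Lipschitz and $\cL G=0$ a.e. All the assertions except \eqref{liftest} are now clear.

For $y\ge1$, the function $G$ does not depend on $y$ and is Lipschitz uniformly in $N$. Since $\alpha$ is specular, also $|G-\alpha(t,\sigma,v)|\le C/N$ there. So $|G^{[N]}-\alpha|\le C/N$ for $1/N<d<2/N$, and the derivatives of $\alpha_N$ are uniformly bounded in this region. As $\Be$ vanishes there, this region satisfies the required bound.

\emph{Estimate for $y_0\le y\le1$.} Write $u=v\cdot\nu$ and $Q=u^2-q$, where $q=2v\cdot a+|a|^2$ does not depend on $u$. For $|v|\le L$ we have $|\partial_tG|\le C$ and, a.e.,
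\begin{align*}
|\nabla_vG|&\le C+C(|u|+|a|)\,Q^{-1/2}\mathbf 1_{Q>0},\\
|\nabla_\sigma G|&\le C+C(|u|+|\nabla_\sigma a|)\,Q^{-1/2}\mathbf 1_{Q>0}.
\end{align*}
Direct integration over $\{|u|\le L,\ u^2>q\}$ gives
\[
\int\frac{|u|\,du}{\sqrt{u^2-q}}\le2L,\qquad \int\frac{du}{\sqrt{u^2-q}}\le2\log\Big(1+\frac{2L}{\sqrt{|q|}}\Big)\le C|q|^{-1/4}.
\]
Now $q$ is an affine function of $Pv$ with slope $2|a|$. So the integral of $|q|^{-1/4}$ over $|Pv|\le L$ is at most $C|a|^{-1/4}$. For a.e. $(y,\sigma)$ we conclude that
\begin{equation}\label{gradG}
\int|\nabla_vG|\,dv\le C,\qquad \int|\nabla_\sigma G|\,dv\le C+C\,|\nabla_\sigma a|\,|a|^{-1/4}\mathbf 1_{a\ne0}.
\end{equation}
Here we used that a $C^1$ function has zero gradient a.e. on its zero set.

Let $g$ be a Cartesian component of $a(y,\cdot)$, and let $H_\epsilon(s)=\int_0^s(z^2+\epsilon)^{-1/4}dz$. Integration by parts on the closed surface $\Gamma$ gives
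\[
\int_\Gamma\frac{|\nabla_\sigma g|^2}{(g^2+\epsilon)^{1/4}}=-\int_\Gamma H_\epsilon(g)\,\Delta_\Gamma g\le2\int_\Gamma|g|^{1/2}|\Delta_\Gamma g|\le C .
\]
Let $\epsilon\to0$ and use $|g|\le|a|$. The last term in \eqref{gradG} is then bounded in $L^2(\Gamma)$, uniformly for $y\in[y_0,1]$. Inserting \eqref{gradG} into \eqref{chain}, with $dx\le CN^{-1}dy\,d\sigma$, proves \eqref{liftest}.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Lemma \ref{exist}.

1) On each $\Omega'\Subset\Omega$ the external field vanishes for large $N$, so Lemma \ref{compact} applies to $f^N$. By \eqref{weakM} and \eqref{energy}, a further subsequence of $F^N$ converges in $C_w$. We can pass to the limit in \eqref{weakM}, and the inequalities in (iii) survive by lower semicontinuity. From \eqref{avg} and the weak convergence of $F^N$ we get
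\begin{equation}\label{conv}
\int_0^t\!\!\iint f^N\cT_{F^N}\alpha\to\int_0^t\!\!\iint f\,\cT_F\alpha\qquad\text{for every test function }\alpha .
\end{equation}
Taking $\alpha$ interior shows that $f$ solves $\cT_Ff=0$.

2) Let $\phi$ and $G$ be as in Lemma \ref{local}. Let $\chi$ be a smooth cutoff with small support, equal to $1$ near $0$. Set
\[
\alpha=\chi(d)\big(\phi(t,\pi(x),v)+\phi(t,\pi(x),Rv)\big),\qquad \alpha_N=\chi(d)\,G^{[N]} .
\]
Since $\alpha_N$ is interior, $\int_0^T\!\iint f^N\cT_N\alpha_N=0$. For $d>1/N$ we have $\cT_N\alpha_N=\cT_{F^N}\alpha$. For $d<1/N$ both functions have bounded support in $v$. By \eqref{chain} and $\cL G=0$, both are at most $C(1+|F^N|)$ there. Consequently
\begin{equation}\label{small}
\Big|\int_0^T\!\!\iint f^N\cT_{F^N}\alpha\Big|\le C\int_0^T\!\!\int_{\Omega_N}(1+|F^N|)\le CN^{-1/2}.
\end{equation}
By \eqref{conv} and \eqref{green},
\[
0=\int_{\Sigma_T}\gamma f\;\alpha\;\hat v\cdot\nu=\int_{\Sigma_T}\big(\gamma f(t,\sigma,v)-\gamma f(t,\sigma,Rv)\big)\,\phi\;\hat v\cdot\nu .
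\]
So \eqref{spec} holds a.e. on $(0,T)\times O$. Countably many such sets $O$ cover $\cR\cap\{v\cdot\nu>0\}$, and \eqref{spec} is symmetric under $R$. Finally, if $h(\sigma)=\infty$, then $(\sigma,v)\in\cR$ for every $v$.

3) This follows from 2) and Lemma \ref{strong}.
\end{proof}

\section{The Case of a Finite Magnetic Layer}\label{Finite}

\begin{proof}[Proof of Theorem \ref{finite}]
Absorbing solutions exist by Lemma \ref{exist}, and Theorem \ref{main} gives the claim on $\cR$. The set where $\max_{y\ge0}|Pv-a|=|v|$ is null, since for fixed $(\sigma,Pv)$ it contains at most two values of $v\cdot\nu$. It remains to prove that $\gamma f=0$ on the open set
\[
\mathcal C=\Big\{(\sigma,v):\ v\cdot\nu>0,\ \max_{y\ge0}|Pv-a(y,\sigma)|<|v|\Big\}.
\]

Let $\phi\in C_c^1((0,T)\times\mathcal C)$. By \eqref{W}, we have $|v\cdot\nu|\ge c>0$ on the support of $\phi(t,\sigma,W)$. Hence
\[
G=\mathbf 1_{v\cdot\nu>0}\,\phi(t,\sigma,W)
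\]
is $C^1$ up to $y=0$. It satisfies $\cL G=0$ and equals $\phi$ for $y\ge1$.

Put $\alpha=\chi(d)\phi(t,\pi(x),v)$ and $\alpha_N=\chi(d)G^{[N]}$. On $\Gamma$, the function $\alpha_N$ is supported in $\{v\cdot\nu>0\}$, where $\gamma f^N=0$. So \eqref{green} gives $\int_0^T\!\iint f^N\cT_N\alpha_N=0$. As before, \eqref{small} follows, now from \eqref{chain} with $y_0=0$. In the limit we obtain $\int_{\Sigma_T}\gamma f\,\phi\,\hat v\cdot\nu=0$.
\end{proof}

\section{The Rate of Convergence}\label{Rate}

We use a relative energy argument. The momentum support of $f^N$ need not be bounded, so the $L^2$ distance between $f^N$ and $f$ does not control $j^N-j$. To deal with this, we cut off the kinetic energy at a level that increases with time.

\begin{proof}[Proof of Theorem \ref{rate}]
We begin with 2). Choose $\ell_0$ with $\la v\ra<\ell_0$ on $\supp f$. Set
\[
\ell(t)=\ell_0+t\|E\|_\infty,\qquad L=2\ell(T),\qquad h_*=2L,
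\]
\[
\delta(t)=\|f^N(t)-f(t)\|_2^2+\|F^N(t)-F(t)\|_2^2,\qquad \mathcal E(t)=\frac1N+\int_0^t\delta .
\]
Since $F$ is bounded, $\int_{\Omega_N}(1+|F^N|)\le C/N+\delta$. Test the equation for $f^N$ with the function $\alpha_N$ of Lemma \ref{lift}. For each specular test function $\alpha$ vanishing for $|v|\ge L$, we obtain
\begin{equation}\label{almost}
\Big|\Big[\iint f^N\alpha\Big]_0^t-\int_0^t\!\!\iint f^N\cT_{F^N}\alpha\Big|\le C\mathcal E(t).
\end{equation}

\emph{Estimate of the density.} Take $\alpha=f$. Then $\cT_{F^N}f=Z\cdot\nabla_vf$, where $Z=E^N-E+\hat v\times(B^N-B)$. Since $\dv_vZ=0$, we have $\iint f\,Z\cdot\nabla_vf=0$. Also $\|f^N(t)\|_2\le\|f_0\|_2=\|f(t)\|_2$. Therefore
\begin{equation}\label{step1}
\begin{split}
\|f^N(t)-f(t)\|_2^2&\le-2\Big[\iint f^Nf\Big]_0^t\\
&\le-2\int_0^t\!\!\iint(f^N-f)\,Z\cdot\nabla_vf+C\mathcal E(t)\le C\mathcal E(t).
\end{split}
\end{equation}

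\emph{Estimate of the field.} Let $\omega(t,e)=\min\{e,(2\ell(t)-e)_+\}$, evaluated at $e=\la v\ra$, and let
\[
H(t)=\tfrac12\|F^N(t)-F(t)\|_2^2+\iint(\la v\ra-\omega)f^N(t).
\]
Both terms are nonnegative, and $H(0)=0$. By \eqref{energy},
\[
H(t)\le\Big[-\iint\omega f^N-\int_\Omega F^N\cdot F+\tfrac12\|F\|_2^2\Big]_0^t .
\]
Formula \eqref{weakM} with $(\varphi,\psi)=F$, and the Maxwell equations for $F$, give
\[
\Big[\int_\Omega F^N\cdot F\Big]_0^t=-\int_0^t\!\!\int_\Omega(j\cdot E^N+j^N\cdot E),\qquad \Big[\tfrac12\|F\|_2^2\Big]_0^t=-\int_0^t\!\!\int_\Omega j\cdot E .
\]
Apply \eqref{almost} to $\alpha=\omega$, for which $\cT_{F^N}\omega=\omega_t+\omega_e\,\hat v\cdot E^N$. Since $\omega_e=1$ on $\supp f$, the terms combine to
\begin{align*}
H(t)\le C\mathcal E(t)&-\int_0^t\!\!\iint\omega_e\,\hat v\cdot(E^N-E)\,(f^N-f)\\
&+\int_0^t\!\!\iint\big\{(1-\omega_e)\,\hat v\cdot E-\omega_t\big\}f^N .
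\end{align*}
The first integral is $O(\int_0^t\delta)$, because $|\omega_e|\le\mathbf 1_{|v|\le L}$. The expression in braces vanishes for $e<\ell$. For $\ell<e<2\ell$ it equals $2\hat v\cdot E-2\|E\|_\infty\le0$. For $e>2\ell$ it is at most $\|E\|_\infty\le\|E\|_\infty(e-\omega)$. Thus
\[
H(t)\le C\mathcal E(t)+C\int_0^tH .
\]
Adding \eqref{step1} and applying Gronwall's inequality gives $\delta\le C/N$. This proves 2).

Next we prove 1). By Theorem \ref{main}, each subsequential limit $(\tilde f,\tilde F)$ is a weak solution satisfying \eqref{spec}. By \eqref{green}, it satisfies \eqref{almost}, in place of $(f^N,F^N)$, with right side zero. The two estimates above then hold without the term $1/N$, and they give $(\tilde f,\tilde F)=(f,F)$. So the whole sequence converges, and part 3) of Theorem \ref{main} applies.

For 3), the hypothesis and an integration by parts provide a function $G\in C_c^1((0,T)\times(0,1)\times\Gamma\times\R^3)$ with
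\[
J:=\int f(t,\sigma,v)\,\cL G\;dv\,d\sigma\,dy\,dt\ne0 .
\]
A change of variables shows that $N\int_0^T\!\iint f\,(\cL G)^{[N]}\to J$. On the other hand, testing the equation for $f^N$ with $G^{[N]}$ and using \eqref{chain} gives $N\int_0^T\!\iint f^N(\cL G)^{[N]}=O(N^{-1/2})$. By the Cauchy-Schwarz inequality, these two quantities differ by at most $CN^{1/2}\sup_t\|f^N-f\|_2$.
\end{proof}

\noindent\textit{Remark.} The situation in 3) does occur. Let $\Omega$ be the unit ball, and take $0\le\mu\in C_c^\infty(\R^2)$ with $\mu(e,l)=1+l$ on $[1,2]\times[0,3]$. Put $f=\epsilon\mu(\la v\ra+\Phi(x),|x\times v|^2)$. For small $\epsilon>0$, the problem $-\Delta\Phi=\int f\,dv$, $\Phi|_\Gamma=0$ is solved by contraction among continuous radial functions, and the solution is $C^2$. Since $f$ is even in $v$, we have $j=0$. So $(f,-\nabla\Phi,0)$ is a stationary Lipschitz solution. On $\Gamma$, for $|v|^2<3$,
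\[
(v\times b)\cdot\nabla_vf=-2\epsilon\,(v\cdot\nu)\;v\cdot(b\times\nu).
\]
Hence the lower bound holds for every profile $b\not\equiv0$.

\section{The 1.5D Model}\label{OneD}

We use the following bounds from \cite[Section 3]{Z}, whose proof is recalled in Lemma \ref{bounds}. There are $C$ and $y_0>0$ such that, for large $N$,
\begin{equation}\label{unif}
\|F^N\|_{W^{1,\infty}((0,T)\times\Omega)}\le C,\qquad \supp f^N(t)\subset\{Nd\ge y_0,\ |v|\le C\}.
\end{equation}
All $L^p$ norms of $f^N(t)$ are constant in time.

\begin{proof}[Proof of Theorem \ref{oneD}]
1) By \eqref{unif} and \eqref{weakV}, along a subsequence $f^N\to f$ in $C_w$ and $F^N\to F$ uniformly, with $F$ Lipschitz. This implies \eqref{conv}, and we can pass to the limit in the Maxwell equations and their boundary conditions. Part 2) of the proof of Theorem \ref{main} gives \eqref{spec}. Lemma \ref{strong} then gives the strong convergence.

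2) Let $\alpha_N$ be given by Lemma \ref{lift} with $\alpha=f$. Set
\[
D(t)=\sup_{[0,t]\times\Omega}|F^N-F|,\qquad I(t)=\int_0^t\|\cT_N\alpha_N\|_{L^1}.
\]
Outside $\Omega_N$ we have $|\cT_N\alpha_N|\le CD\,|\nabla_vf|$. Together with \eqref{liftest} and \eqref{unif}, this gives
\begin{equation}\label{I}
I(t)\le\frac CN+C\int_0^tD .
\end{equation}
The function $w=|f^N-\alpha_N|$ is Lipschitz. It vanishes near the walls and at $t=0$, and $|\cT_Nw|\le|\cT_N\alpha_N|$. Extend $w_0=\int w\,dv$ and $w_1=\int\hat v_1w\,dv$ by zero to $x\in\R$. Then
\[
|\partial_tw_0+\partial_xw_1|\le\int|\cT_N\alpha_N|\,dv .
\]
As in the cone estimate of \cite{GS}, integrate over the strip $0<s<t$, and over its parts where $\pm(x-x_0)>s$. For every $x_0\in\R$ we get
\[
\|w(t)\|_{L^1}\le I(t),\qquad \int_0^t(w_0\mp w_1)(s,x_0\pm s)\,ds\le I(t).
\]
Since the momenta are bounded, $w_0\mp w_1\ge cw_0$. Moreover, $f-\alpha_N$ is bounded and vanishes outside $\Omega_N$, and a line of slope $\pm1$ spends time at most $4/N$ in $\Omega_N$. Therefore
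\begin{equation}\label{ray}
\|f^N(t)-f(t)\|_{L^1}+\int_0^t|j_2^N-j_2|(s,x_0\pm s)\,ds\le C\Big(I(t)+\frac1N\Big),
\end{equation}
where the currents are extended by zero.

Gauss's law gives $|E_1^N-E_1|\le\|f^N-f\|_{L^1}$. The functions $k^\pm=(E_2^N-E_2)\pm(B^N-B)$ vanish initially and satisfy
\[
(\partial_t\pm\partial_x)k^\pm=-(j_2^N-j_2),\qquad k^+=-k^-\ \text{ at }x=0,\qquad k^+=k^-\ \text{ at }x=1 .
\]
Follow a light ray backwards through at most $T+1$ reflections, and use \eqref{ray} on each segment. This gives $D\le C(I+1/N)$. By \eqref{I} and Gronwall's inequality, $D+I\le C/N$. Now \eqref{ray} is the claimed $L^1$ estimate, and the $L^p$ estimate follows from the $L^\infty$ bound.

For the lower bound, recall that $f^N=0$ when $d<y_0/N$. Since $f$ is continuous,
\[
\liminf_{N\to\infty}N\|f^N(t)-f(t)\|_p^p\ge y_0\int\big(f(t,0,v)^p+f(t,1,v)^p\big)\,dv .
\]

3) We use a velocity lemma of the type introduced in \cite{G2}. Consider the reflected characteristics of the Lipschitz field $F$ that start in a small neighborhood of $\supp f_0$. Their momenta are bounded. Let $K_1=E_1+\hat v_2B$. By \eqref{attract}, $K_1(t,0,v)\le-c<0$. The quantity
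\[
\beta=\tfrac12v_1^2-x\la v\ra K_1(t,0,v)\ge cx
\]
is unchanged by reflections. Between reflections,
\[
\dot\beta=v_1\big(K_1(t,x,v)-K_1(t,0,v)\big)+O(x)=O(x)=O(\beta).
\]
Since $\beta\ge c$ initially, $|v_1|$ is bounded below at every impact on $x=0$. The same holds at $x=1$, where $E_1=\lambda+M$. As the force is bounded, the times between impacts are bounded below. So these characteristics exist on $[0,T]$ and have a bounded number of impacts.

Unfold the interval by the reflections $(x,v_1)\mapsto(2n-x,-v_1)$, $n\in\mathbb Z$. The resulting vector field is bounded, and it is Lipschitz in each strip $n<x<n+1$. Our characteristics cross the integers with speed bounded below. At each crossing, two nearby characteristics lie in different strips only for a time bounded by a constant times their distance. So the crossing changes their distance by at most a constant factor. By Gronwall's inequality, the flow and its inverse are locally Lipschitz near these characteristics, with uniform constants.

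Transporting $f_0$ by this flow, and extending by zero, gives a compactly supported Lipschitz solution $\tilde f$ of $\cT_F\tilde f=0$ that satisfies \eqref{spec}. Lemma \ref{renorm}, applied to $f-\tilde f$, shows that $f=\tilde f$.

In the example, \eqref{attract} holds on some interval $[0,T']$ by continuity. On any such interval the limit is a Lipschitz solution. Its mirror image $(f(t,x,v_1,-v_2),E_1,-E_2,-B)$ is a Lipschitz solution with the same data. By 2), both are the limit of $(f^N,F^N)$, so $B=0$ on $[0,T']$. A continuity argument extends this to $[0,T]$.
\end{proof}

\section{Appendix}

The first lemma adapts the regularization schemes of \cite{DL1, G1, Re}.

\begin{lemma}\label{exist}
For fixed $N$ there is a weak solution in the sense of Definition \ref{def}. If the layer is finite, it can be chosen absorbing.
\end{lemma}

\begin{proof}
Take $\xi_\epsilon\in C_c^\infty(\Omega)$ with $0\le\xi_\epsilon\le1$ and $\xi_\epsilon=1$ for $d>\epsilon$, and an even mollifier $\eta_\epsilon\geq 0$. The operators $S_\epsilon g=\xi_\epsilon\,(\eta_\epsilon*(\xi_\epsilon g))$ are symmetric, and they converge strongly to the identity on $L^p(\Omega)$ for $p<\infty$. Let $\kappa\ge0$ be smooth on $\R^3$ with zero set $\overline\Omega$. Choose $f_{0,\epsilon}\in C_c^\infty(\Omega\times\R^3)$ with $0\le f_{0,\epsilon}\le\|f_0\|_\infty$ and $\la v\ra(f_{0,\epsilon}-f_0)\to0$ in $L^1$.

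The operator $\mathcal M(E,B)=(\curl B,-\curl E)$, with the condition $E\times\nu=0$, is skew-adjoint on $L^2(\Omega)$. Put $\tilde F=S_\epsilon(E,B+\Be)$ and consider
\begin{gather*}
\cT_{\tilde F}f=-\epsilon^{-1}\kappa f\quad\text{on }\R^3\times\R^3,\qquad f(0)=f_{0,\epsilon},\\
F(t)=e^{t\mathcal M}F_0-\int_0^te^{(t-s)\mathcal M}(S_\epsilon j,0)\,ds .
\end{gather*}
For $F$ in a ball of $C([0,\tau];L^2)$, the field $\tilde F$ is bounded in $C^1_x$. The method of characteristics gives a compactly supported $C^1$ density $f$, which depends on $F$ in a Lipschitz way in the supremum norm. The system is therefore solved by contraction for small $\tau$. By the symmetry of $S_\epsilon$, the total energy does not increase. This bounds $\tilde F$ in $C^1_x$, so the solution $(f_\epsilon,F_\epsilon)$ extends to $[0,T]$. The $L^p$ norms of $f_\epsilon$ do not increase either.

Restrict $f_\epsilon$ to $\Omega$ and apply Lemma \ref{compact}. Along a subsequence, $(f_\epsilon,F_\epsilon)\to(f^N,F^N)$ in $C_w$ and $S_\epsilon j_\epsilon\rightharpoonup j^N$. Also $\tilde F_\epsilon\rightharpoonup(E^N,B^N+\Be)$ in $L^2((0,T)\times\Omega')$ for each $\Omega'\Subset\Omega$. By \eqref{avg} and lower semicontinuity, the limit is a weak solution.

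If the layer is finite, we may take $\Omega'=\Omega$. The mass balance gives $\int_0^T\!\int_{\R^6}\kappa f_\epsilon\le C\epsilon$. Hence $f_\epsilon\to0$ locally in $L^1$ outside $\Omega$, where $\tilde F_\epsilon=0$. For $0\le\alpha\in C_c^1((0,T)\times\R^6)$ we have
\[
\int_0^T\!\!\int_{\R^6}f_\epsilon\,\cT_{\tilde F_\epsilon}\alpha=\epsilon^{-1}\int_0^T\!\!\int_{\R^6}\kappa f_\epsilon\alpha\ge0 .
\]
In the limit, $\int_0^T\!\iint f^N\cT_N\alpha\ge0$. By \eqref{green}, $\gamma f^N\,\hat v\cdot\nu\le0$. Since $\gamma f^N\ge0$, the solution is absorbing.
\end{proof}

The second lemma is taken from \cite{Z}, which builds on \cite{GS, NNS}. We include the argument, keeping track of the reflections of light rays at the walls.

\begin{lemma}\label{bounds}
The 1.5D solutions satisfy \eqref{unif}.
\end{lemma}

\begin{proof}
Drop the index $N$. Gauss's law gives $|E_1|\le|\lambda|+M$. The functions $k^\pm=E_2\pm B$ solve $(\partial_t\pm\partial_x)k^\pm=-j_2$, with $k^++k^-$ prescribed at $x=0$ and $k^+-k^-$ prescribed at $x=1$. So $|k^\pm|$ is bounded by the data and by integrals of $|j_2|$ over at most $T+2$ light segments. The quantities
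\[
e=\int\la v\ra f\,dv+\tfrac12|F|^2,\qquad m=\int v_1f\,dv+E_2B
\]
satisfy $\partial_te+\partial_xm=0$ and $e\mp m\ge|j_2|$. At each wall $f=0$ and one factor of $E_2B$ is prescribed, so $|m|\le C\|F(t)\|_\infty$ there. By the divergence theorem, each of the above integrals is at most $C+C\int_0^t\|F\|_\infty$. Gronwall's inequality bounds $F$, and hence the momenta.

Along a characteristic, $v_2+\int_{1/2}^xB\,dx'+\Psi(Nd(x))$ has derivative $E_2(t,\frac12)$. For large $N$, $\Psi(Nd)$ vanishes on $\supp f_0$. Thus $\Psi(Nd)\le C$ on $\supp f$, which yields $y_0$.

Finally, put $\psi^\pm=\hat v_2/(1\mp\hat v_1)$ and $z^\pm=\partial_xk^\pm\pm\int\psi^\pm f\,dv$. The Vlasov equation gives
\[
(\partial_t\pm\partial_x)z^\pm=\pm\int f\,\big(E+(\hat v_2,-\hat v_1)(B+\Be)\big)\cdot\nabla_v\psi^\pm\,dv .
\]
The integral of the right side over a light segment is bounded by $C+C\int_{y_0}^1|\Psi'|$. At the walls $z^\pm=\pm\partial_tk^\pm$, so $\big||z^+|-|z^-|\big|\le C$ there. Hence $z^\pm$ and $\partial_xk^\pm$ are bounded. The Maxwell equations bound the remaining derivatives of $F$.
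\end{proof}

\end{document}
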